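\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Mm}{\mathcal M}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Rr}{\mathscr R}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt,topsep=4pt}
\title[A Stinespring-type theorem for hyponormality]{A Stinespring-type theorem for hyponormality\\ and the Bram--Halmos scale}
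\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the linear maps from a $C^*$-algebra into $\B(\Hh)$ that
completely preserve hyponormality. They are the compressions
$a\mapsto PB\pi(a)|_{\Hh}$, where $\pi$ is a $*$-representation,
$B$ commutes with $\pi$, and $BB^*\leq B^*PB$. More generally, we solve
the complete preserver problem for $k$-hyponormality for every
$1\leq k\leq\infty$. The case $k=\infty$ is that of subnormality,
treated by Pietrzycki and Stochel. For $k\geq2$ the preservers are
weighted homomorphisms. For $k=1$ every complete contraction is a corner
of a preserver, and no finite matrix level suffices.
At the first matrix level we prove that a linear surjection between
$C^*$-algebras which sends normal elements to hyponormal ones preserves
normality. This determines the linear bijections preserving
hyponormality or subnormality between unital prime $C^*$-algebras of
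dimension greater than four. Continuity is never assumed.
\end{abstract}
\maketitle

\section{Introduction}

Paulsen and Suen \cite{PaulsenSuen} showed that every completely bounded
map $\Phi$ from a unital $C^*$-algebra $\A$ into $\B(\Hh)$ has a
\emph{commutant representation}
\begin{equation}\label{eq:commutant}
\Phi(a)=PB\pi(a)|_{\Hh}\qquad(a\in\A).
\end{equation}
Here $\pi$ is a $*$-representation on a Hilbert space $\Kk\supseteq\Hh$,
the operator $B$ belongs to $\pi(\A)'$, and $P$ is the orthogonal
projection onto $\Hh$. In this language Stinespring's theorem
\cite{Stinespring} says that $\Phi$ is completely positive exactly when
$B$ can be taken positive.

Write $\Phi^{(n)}$ for the map obtained by applying $\Phi$ to each entry
of an $n\times n$ matrix. A property is \emph{completely preserved} by
$\Phi$ if it is preserved by all the maps $\Phi^{(n)}$. Pietrzycki and
Stochel proposed to look for analogues of Stinespring's theorem in which
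another property takes the place of positivity, and they found the
analogue for subnormality.

\begin{theorem}[Pietrzycki and Stochel {\cite[Theorem~2.1]{PS}}]\label{thm:PS}
A bounded linear map $\Phi$ from a $C^*$-algebra $\A$ into $\B(\Hh)$
completely preserves subnormality if and only if it has a representation
\eqref{eq:commutant} in which $B$ is normal and every $B\pi(a)$ leaves
$\Hh$ invariant.
\end{theorem}

Subnormality is the last of an infinite sequence of positivity
conditions. For $k\geq1$, an operator $T$ is \emph{$k$-hyponormal} if
\begin{equation}\label{eq:BH}
[T^{*j}T^i]_{i,j=0}^k\geq0;
\end{equation}
see \cite{CMX,Curto}. For $k=1$ this is hyponormality, $TT^*\leq T^*T$.
By the criterion of Halmos \cite{Halmos} and Bram \cite{Bram}, $T$ is
subnormal if and only if \eqref{eq:BH} holds for all $k$. We therefore
use \emph{$\infty$-hyponormal} as a synonym for subnormal. These classes
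are all distinct. The proof of Theorem~\ref{thm:PS} uses moment
inequalities of arbitrarily high order at arbitrarily high matrix
levels. It leaves open what happens for every finite $k$, and in
particular for hyponormality, where there is no normal extension to
work with.

In the classical form of a preserver problem, the hypothesis concerns
only $\Phi$ itself, and $\Phi$ is assumed to be surjective. For normality
this problem was studied by Choi, Jafarian and Radjavi \cite{CJR}.
Bre\v sar and \v Semrl \cite{BS} showed that if $\dim\Hh\geq3$, then a
linear bijection of $\B(\Hh)$ preserving normality is a multiple of a
$*$-automorphism or $*$-antiautomorphism plus a scalar-valued map.
Results of this kind rest on commutator identities; see
\cite{Bresar,BEPV}. Preservation of hyponormality or subnormality
supplies only a commutator inequality.

\section{Main results}

Our first theorem solves the complete preserver problem for every class
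in the scale \eqref{eq:BH}.

\begin{theorem}\label{thm:main}
Let $\A$ be a $C^*$-algebra, let $\Phi\colon\A\to\B(\Hh)$ be a linear map,
and let $k\in\{1,2,\ldots,\infty\}$. The following are equivalent.
\begin{enumerate}
\item The operator $\Phi^{(n)}(x)$ is $k$-hyponormal for all $n\geq1$ and
all normal $x\in M_n(\A)$.
\item $\Phi$ completely preserves $k$-hyponormality.
\item There are a Hilbert space $\Kk\supseteq\Hh$, a $*$-representation
$\pi\colon\A\to\B(\Kk)$, and an operator $B\in\pi(\A)'$ such that
\eqref{eq:commutant} holds and
\begin{alignat}{2}
&BB^*\leq B^*PB&\qquad&\text{if }k=1,\label{eq:one}\\
&B\text{ is $k$-hyponormal and }B\Kk\subseteq\Hh&&\text{if }k\geq2.
\label{eq:two}
\end{alignat}
\end{enumerate}
Under these conditions $\Phi$ is completely bounded, and $B$ can be
chosen so that
\begin{equation}\label{eq:norm}
\|\Phi\|=\|\Phi\|_{\mathrm{cb}}=\|B\|.
\end{equation}
\end{theorem}

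Condition \eqref{eq:one} can be written as
\begin{equation}\label{eq:leak}
B^*(I-P)B\leq B^*B-BB^*.
\end{equation}
Thus $B$ is hyponormal, and its range may leave $\Hh$ by as much as its
self-commutator allows. Under \eqref{eq:two} the range cannot leave
$\Hh$ at all. For $k=\infty$, Bram's commutant theorem
\cite[Theorem~8]{Bram} extends $\pi$ to the space of the minimal normal
extension of $B$, and we recover Theorem~\ref{thm:PS}.

The change between $k=1$ and $k=2$ is caused by a single inequality at a
single matrix level.

\begin{theorem}\label{thm:squares}
Let $\A$ be a $C^*$-algebra and let $\Phi\colon\A\to\B(\Hh)$ be linear.
Suppose that $Z$ and $Z^2$ are hyponormal whenever $Z=\Phi^{(5)}(x)$ with
$x\in M_5(\A)$ normal. Then $\Phi$ is bounded, and there are
$H\in\B(\Hh)$ with $\|H\|\leq\|\Phi\|$, a closed subspace $\Ee$ of $\Hh$
containing $\ran H$, and a nondegenerate $*$-representation
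$\pi\colon\A\to\B(\Ee)$ commuting with $H|_{\Ee}$, such that
\begin{equation}\label{eq:weighted}
\Phi(a)=\pi(a)H\qquad(a\in\A).
\end{equation}
In particular, $\Phi(a)\Phi(b)=H\Phi(ab)=\Phi(ab)H$ and
$\Phi(a)^*\Phi(b)=H^*\Phi(a^*b)$ for $a,b\in\A$.
\end{theorem}

The hypothesis holds if $\Phi^{(5)}$ sends normal elements to
$2$-hyponormal operators, or merely to quadratically hyponormal ones.
We do not claim that the number five is optimal. The assumption on $Z^2$
cannot be dropped. In Section~\ref{sec:size} we show that a complete
preserver of hyponormality need not preserve zero products and may have
any complete contraction as a corner. We also show that, as for
positivity \cite{Choi}, preservation of hyponormality at level $n$ never
implies preservation at level $n+1$.

Our last theorem concerns the first matrix level.

\begin{theorem}\label{thm:surjective}
Let $\A$ and $\Cc$ be $C^*$-algebras.
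\begin{enumerate}
\item If $\Rr$ is a real-linear space of hyponormal elements of $\Cc$
and $\Rr+i\Rr=\Cc$, then every element of $\Rr$ is normal.
\item A linear surjection $\Phi\colon\A\to\Cc$ that sends normal elements
to hyponormal elements preserves normality.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:prime}
Let $\Phi\colon\A\to\Cc$ be a linear bijection between unital prime
$C^*$-algebras of dimension greater than four. Then $\Phi$ sends normal
elements to hyponormal elements if and only if
\begin{equation}\label{eq:standard}
\Phi(a)=\gamma J(a)+f(a)1\qquad(a\in\A),
\end{equation}
where $\gamma\in\C\setminus\{0\}$, $f$ is a linear functional, and $J$ is
a $*$-isomorphism or a $*$-anti-isomorphism. If $\A$ contains a nonnormal
$k$-hyponormal element, where $1\leq k\leq\infty$, then $\Phi$ preserves
$k$-hyponormality if and only if \eqref{eq:standard} holds with a
$*$-isomorphism $J$.
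\end{corollary}

For example, if $\dim\Hh=\infty$, then the linear bijections of $\B(\Hh)$
that preserve hyponormality, or subnormality, are the bijections of the
form $X\mapsto\gamma UXU^*+f(X)I$ with $U$ unitary.

Several ideas in the proofs come from earlier work. Testing $\Phi$ on
off-diagonal and cyclic normal matrices is the method of
\cite[Lemma~4.1 and Theorem~5.2]{PS}, and the representation on $\Ee$ is
the one in \cite[Lemma~5.4]{PS}. The Hahn--Banach argument in
Section~\ref{sec:interpolant} follows the pattern of the factorization
theorems of operator space theory \cite{Pisier}. The case $k\geq2$ uses
shorted operators \cite{AT} and an operator version of the backward
extensions of weighted shifts in \cite{Curto}. The Cauchy--Schwarz
inequality for self-commutators was applied to linear spaces of
hyponormal operators in \cite{CS}.

\subsection*{AI Disclosure}
This manuscript was prepared by an AI system.

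\section{Prerequisites}

\subsection{Notation}
Inner products are conjugate-linear in the first variable.
Representations may be degenerate unless we say otherwise. We write
$[X,Y]=XY-YX$, and $\widetilde\A$ denotes the unitization of $\A$.
If $x$ is a rectangular matrix over $\A$, then $\Phi(x)$ and $\pi(x)$ are
defined entrywise. Note that $\Phi(x)^*$ and $\Phi(x^*)$ are different in
general. An operator on $\Hh$ also acts diagonally on $\Hh^n$, and we use
the same letter for both actions.

\subsection{The Bram--Halmos scale}
An element of a $C^*$-algebra is $k$-hyponormal if it satisfies
\eqref{eq:BH} in the unitization. It is immediate from \eqref{eq:BH}
that $k$-hyponormality passes to images under $*$-homomorphisms,
direct sums, restrictions to invariant subspaces, and bounded strong-$*$
limits.

The quadratic form of \eqref{eq:BH} is
$\sum_{i,j}\langle T^j\xi_i,T^i\xi_j\rangle$. Minimizing over $\xi_0$
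shows that $T$ is $k$-hyponormal if and only if
\begin{equation}\label{eq:khyp}
\Bigl\|\sum_{j=1}^kT^{*j}\xi_j\Bigr\|^2
\leq\sum_{i,j=1}^k\langle T^j\xi_i,T^i\xi_j\rangle
\end{equation}
for all $\xi_1,\ldots,\xi_k$. For $k=\infty$, here and below, sequences
are finitely supported. Taking $\xi_j=0$ for $j\neq2$ shows that the
square of a $2$-hyponormal operator is hyponormal.

\begin{lemma}\label{lem:product}
If $X$ and $Y$ are $k$-hyponormal and $X$ commutes with $Y$ and $Y^*$,
then $XY$ is $k$-hyponormal.
\end{lemma}
\begin{proof}
We may assume that $k<\infty$. Write $X^{*j}X^i=\sum_lC_{li}^*C_{lj}$ and
$Y^{*j}Y^i=\sum_mD_{mi}^*D_{mj}$ with $C_{li}\in C^*(I,X)$ and
$D_{mi}\in C^*(I,Y)$. These two algebras commute, so
\[
(XY)^{*j}(XY)^i=\sum_{l,m}(C_{li}D_{mi})^*(C_{lj}D_{mj}).\qedhere
\]
\end{proof}

We need three standard facts about a hyponormal operator $T$
\cite{Stampfli}. Its norm equals its spectral radius. If
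$T\xi=\lambda\xi$, then $T^*\xi=\bar\lambda\xi$. If its spectrum is
finite, then it is normal.

\subsection{Factorization}
For a possibly nonunital $\A$, Stinespring's theorem takes the following
form \cite[Section~II.6.9]{Blackadar}. A completely positive map
$\Lambda\colon\A\to\B(\Hh)$ equals $R^*\pi(\cdot)R$, where $\pi$ is
nondegenerate, the vectors $\pi(a)R\xi$ span a dense subspace, and
\[
\|R\|^2=\|\Lambda\|=\sup\{\|\Lambda(a)\|:a\geq0,\ \|a\|\leq1\}.
\]
We also use Douglas's lemma \cite{Douglas}: if $XX^*\leq YY^*$, then
$X=YV$ for some contraction $V$.

\section{Automatic boundedness and a completely positive interpolant}
\label{sec:interpolant}

Throughout this section $\Phi\colon\A\to\B(\Hh)$ is linear. If
$\Phi^{(N)}$ sends normal elements to hyponormal operators, then so does
$\Phi^{(n)}$ for $n\leq N$, as one sees by bordering a matrix with zeros.

\begin{lemma}\label{lem:cycle}
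Let $x\in M_{q,n}(\A)$ and $y\in M_{n,m}(\A)$ satisfy $yy^*\leq x^*x$.
If $\Phi^{(2n+m+q)}$ sends normal elements to hyponormal operators, then
\begin{equation}\label{eq:order}
\Phi(y)\Phi(y)^*\leq\Phi(x)^*\Phi(x).
\end{equation}
If $\Phi^{(4)}$ sends normal elements to hyponormal operators, then
$\Phi$ is bounded.
\end{lemma}
\begin{proof}
Appending the block $(x^*x-yy^*)^{1/2}$ to $y$ adds $n$ columns and can
only increase the left side of \eqref{eq:order}. So we may assume that
$yy^*=x^*x=a^2$ with $a\geq0$. In a faithful representation we have polar
decompositions $y=aw$ and $x=va$, where $ww^*=v^*v$ is the support
projection of $a$. The operator $z=w^*av^*$ is the norm limit of
$y^*(a+\delta)^{-1}x^*$ as $\delta\downarrow0$, so its entries lie in
$\A$. Moreover, $z^*z=xx^*$ and $zz^*=y^*y$. Therefore
\[
c=\begin{pmatrix}0&0&y\\x&0&0\\0&z&0\end{pmatrix}
\]
is normal. The upper left block of the inequality
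$\Phi(c)\Phi(c)^*\leq\Phi(c)^*\Phi(c)$ is \eqref{eq:order}.

If $\Phi$ is unbounded, choose $y_j\in\A$ with $\|y_j\|\leq2^{-j}$ and
$\|\Phi(y_j)\|\to\infty$. Put $x=(\sum_jy_jy_j^*)^{1/2}$. Then
\eqref{eq:order} with $n=m=q=1$ gives $\|\Phi(y_j)\|\leq\|\Phi(x)\|$ for
all $j$, a contradiction.
\end{proof}

The next result places a completely positive map between the two sides
of \eqref{eq:order}.

\begin{proposition}\label{prop:interpolant}
Suppose that every $\Phi^{(n)}$ sends normal elements to hyponormal
operators. Then there is a completely positive map
$\Lambda\colon\A\to\B(\Hh)$ with $\|\Lambda\|\leq\|\Phi\|^2$ such that
\begin{equation}\label{eq:sandwich}
\Phi(y)\Phi(y)^*\leq\Lambda(yy^*),\qquad
\Lambda(x^*x)\leq\Phi(x)^*\Phi(x)
\end{equation}
for all rectangular matrices $x,y$ over $\A$.
\end{proposition}
\begin{proof}
Fix a finite-dimensional subspace $\Mm\subseteq\Hh$ with orthonormal
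basis $\varepsilon_1,\ldots,\varepsilon_n$, and put
$\varepsilon=(\varepsilon_1,\ldots,\varepsilon_n)\in\Hh^n$. For
self-adjoint $t\in M_n(\A)$ define
\[
p(t)=\inf\bigl\{\|\Phi(x)\varepsilon\|^2-\|\Phi(y)^*\varepsilon\|^2:
t\leq x^*x-yy^*\bigr\},
\]
where $x$ ranges over matrices with $n$ columns and $y$ over matrices
with $n$ rows. The choice $x=|t|^{1/2}$, $y=0$ shows that $p(t)<\infty$.
If $(x,y)$ is admissible for $t$ and $(x',y')$ for $t'$, then the pair
$\bigl(\binom{x}{x'},(y\ \ y')\bigr)$ is admissible for $t+t'$, and the
corresponding values add. Lemma~\ref{lem:cycle} gives $p(0)=0$. It
follows that $p$ is finite and sublinear.

By the Hahn--Banach theorem there is a real-linear functional
$\lambda\leq p$. Evaluating at $-yy^*$ and at $x^*x$, we get
\begin{equation}\label{eq:scalar}
\|\Phi(y)^*\varepsilon\|^2\leq\lambda(yy^*),\qquad
\lambda(x^*x)\leq\|\Phi(x)\varepsilon\|^2.
\end{equation}
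Extend $\lambda$ complex-linearly. Define
$\Lambda_{\Mm}\colon\A\to\B(\Mm)\subseteq\B(\Hh)$ by
$\langle\varepsilon_i,\Lambda_{\Mm}(a)\varepsilon_j\rangle
=\lambda(a\otimes E_{ij})$, where the $E_{ij}$ are the matrix units.

Every $\xi\in\Mm^l$ equals $C\varepsilon$ for a scalar matrix $C$. For
$x$ with $l$ columns, $y$ with $l$ rows, and $t\in M_l(\A)$, we have
\[
\Phi(x)\xi=\Phi(xC)\varepsilon,\quad
\Phi(y)^*\xi=\Phi(C^*y)^*\varepsilon,\quad
\langle\xi,\Lambda_{\Mm}(t)\xi\rangle=\lambda(C^*tC).
\]
Hence \eqref{eq:scalar} says that $\Lambda_{\Mm}$ satisfies
\eqref{eq:sandwich} on vectors with coordinates in $\Mm$. In particular,
$0\leq\Lambda_{\Mm}(a)\leq\|\Phi\|^2\|a\|I$ for $a\geq0$. The net
$(\Lambda_{\Mm})$, directed by inclusion, therefore has a cluster point
$\Lambda$ for pointwise weak operator convergence. This map satisfies
\eqref{eq:sandwich}. It is completely positive by the first of those
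inequalities, and $\|\Lambda\|\leq\|\Phi\|^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:squares}}

In Theorem~\ref{thm:main}, (ii) clearly implies (i). Also, any
representation \eqref{eq:commutant} gives
$\|\Phi\|\leq\|\Phi\|_{\mathrm{cb}}\leq\|B\|$. It remains to prove that
(iii) implies (ii), and that (i) implies (iii) with $\|B\|\leq\|\Phi\|$.

\subsection{The case \texorpdfstring{$k=1$}{k=1}}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k=1$]
Assume (iii), and let $x\in M_n(\A)$ be hyponormal. The operator
$X=\pi(x)$ is hyponormal and commutes with $B$ and $B^*$. For
$\xi\in\Hh^n$, inequality \eqref{eq:one} gives
\[
\|\Phi(x)^*\xi\|\leq\|X^*B^*\xi\|\leq\|XB^*\xi\|=\|B^*X\xi\|
\leq\|PBX\xi\|=\|\Phi(x)\xi\|.
\]
This proves (ii).

Assume (i). Take $\Lambda$ from Proposition~\ref{prop:interpolant}, and
let $\Lambda=R_0^*\pi_0(\cdot)R_0$ be its minimal Stinespring
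representation on a space $\Kk_0$. Then $\|R_0\|\leq\|\Phi\|$. Apply
\eqref{eq:sandwich} to the column $y$ and the row $x$ with entries
$a_1,\ldots,a_l$. For $\xi_1,\ldots,\xi_l\in\Hh$ we obtain
\begin{align*}
\Bigl\|\sum_j\Phi(a_j)^*\xi_j\Bigr\|
&\leq\Bigl\|\sum_j\pi_0(a_j^*)R_0\xi_j\Bigr\|,\\
\Bigl\|\sum_j\pi_0(a_j)R_0\xi_j\Bigr\|
&\leq\Bigl\|\sum_j\Phi(a_j)\xi_j\Bigr\|.
\end{align*}
So there are contractions $V,C_0\colon\Hh\to\Kk_0$ with
$V^*\pi_0(a^*)R_0=\Phi(a)^*$ and $C_0\Phi(a)=\pi_0(a)R_0$ for all
$a\in\A$.

Let $\Kk_1$ be the closed span of $\pi_0(\A)V\Hh$. It reduces $\pi_0$,
and it contains $V\Hh$ because $\pi_0$ is nondegenerate. Let $Q$ be the
projection onto $\Kk_1$ and put $\pi_1=\pi_0|_{\Kk_1}$. Regard $V$,
$R=QR_0$, and $C=QC_0$ as operators into $\Kk_1$. Then
\begin{equation}\label{eq:twofactor}
\Phi(a)=R^*\pi_1(a)V,\qquad C\Phi(a)=\pi_1(a)R.
\end{equation}
Define $B_1=RC^*\in\B(\Kk_1)$. By \eqref{eq:twofactor},
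$B_1^*\pi_1(a)V=\pi_1(a)R$, and consequently
\[
B_1^*\pi_1(b)\pi_1(a)V=\pi_1(ba)R=\pi_1(b)B_1^*\pi_1(a)V
\qquad(a,b\in\A).
\]
Thus $B_1\in\pi_1(\A)'$. It follows that $\pi_1(a)(B_1^*V-R)=0$ for all
$a$, so $B_1^*V=R$. Therefore $\Phi(a)=V^*B_1\pi_1(a)V$ and
\[
B_1B_1^*=RC^*CR^*\leq RR^*=B_1^*VV^*B_1.
\]

Finally, put $\Kk=\Kk_1\oplus\Hh$, $\pi=\pi_1\oplus0$, and
$B=B_1\oplus0$. Identify $\Hh$ with a subspace of $\Kk$ by the isometry
$\xi\mapsto V\xi\oplus(I-V^*V)^{1/2}\xi$. Then \eqref{eq:commutant} and
\eqref{eq:one} hold, and $\|B\|\leq\|R\|\leq\|\Phi\|$.
\end{proof}

\subsection{Squares and zero products}

We use a normal matrix whose square has first column of order $t^2$.
The first row of its image, squared, has a term of order $t$, and
hyponormality forces that term to vanish.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
Lemma~\ref{lem:cycle} shows that $\Phi$ is bounded. Let
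$r\in M_{1,2}(\A)$ and $c\in M_{2,1}(\A)$ satisfy $rc=0$, and put
$s=(rr^*)^{1/2}$. With blocks of sizes $1,1,2,1$, define
\[
x'=\begin{pmatrix}0&0&r&0\\s&0&0&0\\0&r^*&0&0\\0&0&0&0\end{pmatrix},
\qquad
x''=\begin{pmatrix}0&0&0&0\\0&0&0&0\\0&0&0&c\\0&0&c^*&0\end{pmatrix}.
\]
Then $x'$ is normal, $x''$ is self-adjoint, and $x'x''=x''x'=0$. Hence
$tx'+x''$ is a normal element of $M_5(\A)$ for every $t>0$.

Put $Z=\Phi(tx'+x'')$. The first column of $Z^2$ has only one possibly
nonzero block, namely $t^2\Phi(r^*)\Phi(s)$. The last entry of the first
row of $Z^2$ is $t\Phi(r)\Phi(c)$. Applying
$\|Z^{*2}\xi\|\leq\|Z^2\xi\|$ to vectors supported in the first
coordinate gives
\[
t\|\Phi(r)\Phi(c)\|\leq t^2\|\Phi(r^*)\Phi(s)\|.
\]
Letting $t\downarrow0$, we get $\Phi(r)\Phi(c)=0$.

The image of the self-adjoint matrix
$\left(\begin{smallmatrix}0&r\\r^*&0\end{smallmatrix}\right)$ is
hyponormal, so $\Phi(r^*)\Phi(r^*)^*\leq\Phi(r)^*\Phi(r)$. Hence also
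$\Phi(r^*)^*\Phi(c)=0$. Now take $r=(a\ \ {-ab})$ and $c=\binom{bd}{d}$
with $a,b,d\in\A$. The two vanishing products give, after $a$ is replaced
by $a^*$ in the second,
\begin{align}
\Phi(a)\Phi(bd)&=\Phi(ab)\Phi(d),\label{eq:mult}\\
\Phi(a)^*\Phi(bd)&=\Phi(b^*a)^*\Phi(d).\label{eq:star}
\end{align}

Let $\Ee_0$ be the span of the ranges of the operators $\Phi(d)$, and let
$\Ee$ be its closure. By \eqref{eq:star}, the formula
\[
\pi(b)\sum_j\Phi(d_j)\xi_j=\sum_j\Phi(bd_j)\xi_j
\]
is well defined and gives a $*$-representation of $\A$ on the inner
product space $\Ee_0$. Extend it unitally to $\widetilde\A$. Since
$\|b\|^21-b^*b$ is the square of a self-adjoint element of
$\widetilde\A$, we have $\|\pi(b)\|\leq\|b\|$. So $\pi$ extends to $\Ee$.

Let $(e_\alpha)$ be a positive contractive approximate identity of $\A$.
Then $\pi(e_\alpha)\Phi(d)\to\Phi(d)$, so $\pi$ is nondegenerate. Let $H$
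be a weak operator cluster point of $(\Phi(e_\alpha))$. We have
$\ran H\subseteq\Ee$ and $\|H\|\leq\|\Phi\|$. Since
$\pi(a)\Phi(e_\alpha)=\Phi(ae_\alpha)\to\Phi(a)$, formula
\eqref{eq:weighted} holds.

With $T=H|_{\Ee}$, identity \eqref{eq:mult} reads
$\pi(a)T\pi(b)\Phi(d)=\pi(a)\pi(b)T\Phi(d)$. By nondegeneracy,
$T\pi(b)=\pi(b)T$. The last two assertions of the theorem follow from
this and \eqref{eq:weighted}.
\end{proof}

\subsection{The case \texorpdfstring{$k\geq2$}{k>1}}

For $T\in\B(\Ee)$ and a bounded operator $W\colon\mathcal G\to\Ee$, put
\[
Z_W=\begin{pmatrix}T&W\\0&0\end{pmatrix}\in\B(\Ee\oplus\mathcal G).
\]
For sequences $\eta=(\eta_j)_{j=1}^k$ and $w=(w_j)_{j=1}^k$ in $\Ee$,
define
\begin{align*}
\ell(\eta)&=\sum_{j=1}^kT^{*(j-1)}\eta_j,\\
q(\eta,w)&=\sum_{i,j=1}^k
\bigl\langle T^{j-1}(T\eta_i+w_i),T^{i-1}(T\eta_j+w_j)\bigr\rangle
-\|T^*\ell(\eta)\|^2.
\end{align*}
Thus $q$ is a Hermitian quadratic form that depends only on $T$.

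\begin{lemma}\label{lem:backward}
The operator $Z_W$ is $k$-hyponormal if and only if
$\|W^*\ell(\eta)\|^2\leq q(\eta,w)$ for all $\eta$ and all $w$ with
entries in $\ran W$.
\end{lemma}
\begin{proof}
For $j\geq1$ we have
\[
Z_W^j(\eta_i\oplus\zeta_i)=T^{j-1}(T\eta_i+W\zeta_i)\oplus0,
\]
and $\sum_jZ_W^{*j}(\eta_j\oplus\zeta_j)=T^*\ell(\eta)\oplus W^*\ell(\eta)$.
Substitute these expressions in \eqref{eq:khyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\geq2$]
Assume (iii), and let $x\in M_n(\A)$ be $k$-hyponormal. By
Lemma~\ref{lem:product}, $B\pi(x)$ is $k$-hyponormal. Its range lies in
$\Hh^n$, and its restriction to $\Hh^n$ is $\Phi(x)$. This proves (ii).

Assume (i). Theorem~\ref{thm:squares} provides $H$, $\Ee$, and $\pi$.
Extend $\pi$ unitally to $\widetilde\A$. Put
\[
\Hh_0=\Hh\ominus\Ee,\qquad T=H|_{\Ee},\qquad
W_0=H|_{\Hh_0}\colon\Hh_0\to\Ee.
\]
Let $\Ff\subseteq\Ee$ be the closed span of $\pi(\A)W_0\Hh_0$. It reduces
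$\pi$ and contains $\ran W_0$. We claim that
\begin{equation}\label{eq:claim}
\|W_0^*\ell(\eta)\|^2\leq q(\eta,w)
\quad\text{for all $\eta$ and all $w$ with entries in }\Ff.
\end{equation}

Let $r=(r_0,\ldots,r_m)$ be a row over $\widetilde\A$ with $rr^*=1$, and
let $(e_\alpha)$ be a positive contractive approximate identity of $\A$.
The matrices $r^*e_\alpha r\in M_{m+1}(\A)$ are self-adjoint, so their
images
\[
\Phi(r^*e_\alpha r)=\pi(r)^*\pi(e_\alpha)\pi(r)H
\]
are $k$-hyponormal. These images converge boundedly and strongly-$*$ to
$Z=JJ^*H$, where $J=\pi(r)^*\colon\Ee\to\Ee^{m+1}$ is an isometry. Thus
$Z$ is $k$-hyponormal. As $JT=TJ$, we have
\[
Z(J\eta_0\oplus\zeta)=J(T\eta_0+W_r\zeta),\qquad
W_r\zeta=\sum_{l=0}^m\pi(r_l)W_0\zeta_l,
\]
for $\eta_0\in\Ee$ and $\zeta\in\Hh_0^{m+1}$. So the restriction of $Z$
to the invariant subspace $J\Ee\oplus\Hh_0^{m+1}$ is unitarily equivalent
to $Z_{W_r}$, which is therefore $k$-hyponormal.

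Given $a_1,\ldots,a_m\in\A$ and a small $\delta>0$, choose
$r_l=\delta a_l$ for $l\geq1$ and
$r_0=(1-\delta^2\sum_la_la_l^*)^{1/2}$. Then $\ran W_r$ contains
$\sum_l\pi(a_l)W_0\Hh_0$. For $w$ with entries in this space,
Lemma~\ref{lem:backward} gives
\[
\|W_0^*\pi(r_0)\ell(\eta)\|^2\leq\|W_r^*\ell(\eta)\|^2\leq q(\eta,w).
\]
Let $\delta\downarrow0$. As the $a_l$ were arbitrary, \eqref{eq:claim}
follows by continuity.

We now replace $W_0$ by an operator that intertwines the representations.
Let $P_{\Ff}$ be the projection of $\Ee$ onto $\Ff$. For $f\in\Ff$ put
\[
g(f)=\inf\{q(\eta,w):P_{\Ff}\ell(\eta)=f,\ w_j\in\Ff\text{ for all }j\}.
\]
By \eqref{eq:claim} and the choice $\eta=(f,0,\ldots)$, $w=0$,
\[
\|W_0^*f\|^2\leq g(f)\leq\|Tf\|^2.
\]
The function $g^{1/2}$ is a quotient of the Hilbertian seminorm
$q^{1/2}$, so it is itself a Hilbertian seminorm. Hence
$g(f)=\langle f,Gf\rangle$ for a positive $G\in\B(\Ff)$, and
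$G\geq W_0W_0^*$. If $u\in\widetilde\A$ is unitary, then $\pi(u)$ commutes
with $T$, $T^*$, and $P_{\Ff}$, so $g(\pi(u)f)=g(f)$. Therefore $G$
commutes with $\pi|_{\Ff}$.

Let $W=G^{1/2}$, regarded as an operator from $\Ff$ to $\Ee$. Then
$\ran W\subseteq\Ff$, and
\[
\|W^*\ell(\eta)\|^2=g(P_{\Ff}\ell(\eta))\leq q(\eta,w)
\]
whenever $w$ has entries in $\Ff$. By Lemma~\ref{lem:backward}, $Z_W$ is
$k$-hyponormal. By Douglas's lemma, $W_0=WV$ for a contraction
$V\colon\Hh_0\to\Ff$.

On $\Kk=\Ee\oplus\Ff\oplus\Hh_0$, consider the operator $B=Z_W\oplus0$
and the representation $\widetilde\pi=\pi\oplus\pi|_{\Ff}\oplus0$. They
commute. Embed $\Hh=\Ee\oplus\Hh_0$ in $\Kk$ by the isometry
\[
\eta_0\oplus\zeta\longmapsto\eta_0\oplus V\zeta\oplus(I-V^*V)^{1/2}\zeta.
\]
Then $B\Kk\subseteq\Ee\subseteq\Hh$ and $B|_{\Hh}=H$. Hence
$B\widetilde\pi(a)|_{\Hh}=\pi(a)H=\Phi(a)$, which proves (iii). Finally,
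$B^j=T^{j-1}B$ for $j\geq1$, so the spectral radius of $B$ is at most
$\|T\|$. Since $B$ is hyponormal, $\|B\|\leq\|T\|\leq\|\Phi\|$.
\end{proof}

\section{The size of the class of hyponormality preservers}
\label{sec:size}

We first show that a complete preserver of hyponormality can differ from
a weighted homomorphism only if $\Phi(1)$ fails to be normal.

\begin{corollary}\label{cor:normalweight}
Let $\A$ be unital and let $\Phi\colon\A\to\B(\Hh)$ completely preserve
hyponormality. If $H=\Phi(1)$ is normal, then $\Phi=H\rho(\cdot)$ for a
$*$-representation $\rho$ on $\Hh$ commuting with $H$. This holds in
particular if the spectrum of $H$ has area zero.
\end{corollary}
\begin{proof}
Use \eqref{eq:commutant} and \eqref{eq:one}, and replace $B$ by
$B\pi(1)$. For $\xi\in\Hh$,
\[
\|H^*\xi\|=\|PB^*\xi\|\leq\|B^*\xi\|\leq\|PB\xi\|=\|H\xi\|.
\]
Equality holds throughout. Hence $B^*\xi=H^*\xi$ and
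$BB^*\xi=B^*PB\xi=H^*H\xi$. For $\eta=H^*\xi$ we get $B\eta\in\Hh$, so
$\|B\eta\|=\|H\eta\|=\|B^*\eta\|$. Thus the positive operator $[B^*,B]$
annihilates $\eta$, and with it $\pi(\A)\eta$. By \eqref{eq:leak},
$\pi(a)H^*H\xi=B\pi(a)\eta\in\Hh$ for all $a\in\A$.

It follows that the closed span $\Ee$ of $\pi(\A)H^*\Hh$ lies in $\Hh$.
It contains $H^*\Hh=B^*\Hh$, so it reduces the normal operator $H$. Put
$\rho=\pi|_{\Ee}\oplus0$. As $H^*=B^*$ on $\Hh$, the representation
$\rho$ commutes with $H^*$, and
$\Phi(a)^*=P\pi(a^*)B^*|_{\Hh}=\rho(a^*)H^*$. The last assertion follows
from Putnam's inequality $\pi\|[H^*,H]\|\leq\operatorname{area}\sigma(H)$
for hyponormal $H$ \cite{Putnam}.
\end{proof}

Without normality of the weight, the class is very large.

\begin{proposition}\label{prop:examples}\leavevmode
\begin{enumerate}
\item If $\A$ is unital and $\psi\colon\A\to\B(\Hh_0)$ is a complete
contraction, then $\psi=U_1^*\Phi(\cdot)U_0$ for isometries $U_0,U_1$ and
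a complete contraction $\Phi$ that completely preserves hyponormality.
\item Some complete preserver of hyponormality on $\C^2$ does not
preserve zero products.
\item For every $n\geq1$ there is a linear map $\Phi$ on $\C^{n+1}$ such
that $\Phi^{(n)}$ preserves hyponormality and $\Phi^{(n+1)}$ does not.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\psi\colon\A\to\B(\Hh_0,\Hh_1)$ be linear, let $\pi$ be a
$*$-representation on $\Kk$, and let $W\colon\Hh_1\to\Kk$ be a
contraction. Define $\Phi(a)$ to be the weighted shift on
$\Hh_0\oplus\Hh_1\oplus\Kk\oplus\Kk\oplus\cdots$ with weights
\[
\psi(a),\ \pi(a)W,\ \pi(a),\ \pi(a),\ \ldots
\]
A shift with weights $Y_0,Y_1,\ldots$ is hyponormal if and only if
$Y_jY_j^*\leq Y_{j+1}^*Y_{j+1}$ for all $j$. If $x\in M_l(\A)$ is
hyponormal, these inequalities hold for $\Phi(x)$ when $j\geq1$. Thus
$\Phi(x)$ is hyponormal if and only if
\begin{equation}\label{eq:shift}
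\psi(x)\psi(x)^*\leq W^*\pi(x^*x)W.
\end{equation}

(i) By \cite[Theorem~8.4]{Paulsen}, $\psi=W^*\pi(\cdot)W'$ with
contractions $W$ and $W'$. Take $\Hh_1=\Hh_0$. Then
$\psi(x)\psi(x)^*\leq W^*\pi(xx^*)W$, which gives \eqref{eq:shift}. Let
$U_0$ and $U_1$ be the inclusions of the first two summands.

(ii) In (i), let $\pi$ be the diagonal representation of $\C^2$, and let
$W=W'$ be the column $2^{-1/2}\binom11$. For the two minimal projections
$e$ and $f$, the product $\Phi(e)\Phi(f)$ has the nonzero entry
$\pi(e)W\psi(f)$.

(iii) Put $m=n+1$, $\A=\C^m$, $\Hh_0=\C$, $\Hh_1=\C^m$, and
$\Kk=\C^m\otimes\Hh_1$. Let $\pi$ act diagonally on the first factor, and
put $W\eta=m^{-1/2}(1,\ldots,1)\otimes\eta$. Let $\psi(a)$ be the column
with entries $(nm)^{-1/2}a_j$.

A hyponormal element of $M_l(\A)$ is a tuple $(X_1,\ldots,X_m)$ of normal
$l\times l$ matrices. With $G=\sum_jX_j^*X_j=\sum_jX_jX_j^*$, condition
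\eqref{eq:shift} becomes
\[
[X_iX_j^*]_{i,j=1}^m\leq n\diag(G,\ldots,G).
\]
This is equivalent to $\sum_jX_j^*(G+\delta)^{-1}X_j\leq nI$ for all
$\delta>0$. The left side is positive and has trace
$\tr(G(G+\delta)^{-1})\leq l$. So the condition holds when $l=n$.

For $l=m$, take $X_1=E_{11}$ and $X_j=E_{1j}+E_{j1}$ for $j\geq2$. Then
$G=\diag(m,1,\ldots,1)$, and the $(1,1)$ entry of $\sum_jX_j^*G^{-1}X_j$
is $n+1/m$. So the condition fails.
\end{proof}

\section{Proof of Theorem~\ref{thm:surjective}}

Write $D(X)=[X^*,X]$. Expanding the products gives
\begin{equation}\label{eq:parallelogram}
D(R+iS)+D(R-iS)=2D(R)+2D(S).
\end{equation}

\begin{lemma}\label{lem:twoeigen}
Let $\Rr\subseteq\B(\Kk)$ be a real-linear space of hyponormal operators
such that $\Rr+i\Rr$ contains all operators of rank one. If $R,S\in\Rr$
and $E=R+iS$ is an orthogonal projection, then $T=R-iS$ has at most two
eigenvalues.
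\end{lemma}
\begin{proof}
By \eqref{eq:parallelogram}, $D(T)=2D(R)+2D(S)$, so $T$ is hyponormal.
Let $\xi$ be a finite sum of eigenvectors of $T$. Then $D(T)\xi=0$.
Hence the nonnegative real quadratic form
$X\mapsto\langle\xi,D(X)\xi\rangle$ on $\Rr$ vanishes at $R$ and at $S$.
By the Cauchy--Schwarz inequality, for every $X\in\Rr$,
\[
\langle\xi,([R^*,X]+[X^*,R])\xi\rangle=0,\qquad
\langle\xi,([S^*,X]+[X^*,S])\xi\rangle=0.
\]
Subtract $i$ times the second identity from the first. Since
$R^*-iS^*=E$, we obtain
\begin{equation}\label{eq:key}
\langle\xi,[E,X]\xi\rangle+\langle\xi,[X^*,T]\xi\rangle=0
\qquad(X\in\Rr).
\end{equation}

Suppose that $\xi$ is an eigenvector of $T$, and hence of $T^*$. Then the
second term in \eqref{eq:key} is zero. The first term is complex-linear
in $X$, so it vanishes for all $X$ of rank one. This means that $E$
commutes with the projection onto $\C\xi$. Thus every eigenvector of $T$
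lies in $\ran E$ or in $\ker E$.

If $T$ had three eigenvalues, there would be eigenvectors $\xi_1,\xi_2$
for distinct eigenvalues lying in the same eigenspace of $E$. For
$\xi=\xi_1+\xi_2$, the first term in \eqref{eq:key} is zero. The second
term is conjugate-linear in $X$, so it vanishes for all $X$ of rank one.
Then $T$ commutes with the projection onto $\C\xi$. This is impossible,
because $\xi$ is not an eigenvector of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surjective}]
(i) We may replace $\Rr$ by its norm closure. By the open mapping
theorem there is $c>0$ such that every $y\in\Cc$ equals $r+is$ with
$r,s\in\Rr$ and $\|r\|,\|s\|\leq c\|y\|$.

Let $\theta\colon\Cc\to\B(\Hh)$ be an irreducible representation, and let
$\Rr_1$ be the weak operator closure of $\theta(\Rr)$. By convexity,
$\Rr_1$ is also the strong-$*$ closure of $\theta(\Rr)$. The inequalities
$\|X^*\xi\|\leq\|X\xi\|$ pass to strong-$*$ limits, so $\Rr_1$ consists of
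hyponormal operators. By Kaplansky's density theorem, every contraction
on $\Hh$ is a weak limit of operators $\theta(y)$ with $\|y\|\leq1$. The
bounded decompositions above and weak compactness of balls then give
$\Rr_1+i\Rr_1=\B(\Hh)$. Irreducible representations separate the elements
of $\Cc$. So we may assume that $\Cc=\B(\Hh)$ and that $\Rr$ is norm
closed.

Let $R,S\in\Rr$ be such that $R+iS$ is a projection, possibly zero. We
show that $R$ and $S$ are normal, using Berberian's construction
\cite{Berberian}. Let $\Kk$ be the ultrapower of $\Hh$ along a free
ultrafilter on $\mathbb N$. The bounded sequences in $\Rr$ define a
real-linear space of hyponormal operators on $\Kk$. Every rank-one
operator on $\Kk$ is induced by a bounded sequence in $\B(\Hh)$. By the
bounded decompositions, it lies in the complex span of that space.

Apply Lemma~\ref{lem:twoeigen} to the constant sequences $R$ and $S$.
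Approximate eigenvalues of $T=R-iS$ become eigenvalues on $\Kk$, so $T$
has at most two of them. Thus the boundary of the spectrum of $T$ is
finite, and so is the spectrum itself. As $T$ is hyponormal, it is
normal. Now \eqref{eq:parallelogram} gives $D(R)+D(S)=0$, whence
$D(R)=D(S)=0$.

The normal elements of $\Rr$ form a closed real subspace $\Rr_0$, since
they are the common zeros of the nonnegative quadratic forms
$\langle\xi,D(\cdot)\xi\rangle$. Consider the open surjection
\[
\Rr\times\Rr\to\B(\Hh),\qquad(R,S)\mapsto R+iS.
\]
We have shown that $\Rr_0\times\Rr_0$ contains the preimage of every
projection, including $0$. It is invariant under $(R,S)\mapsto(-S,R)$. So
it contains the preimage of the complex span of the projections. That
span is dense, and therefore so is its preimage. Hence $\Rr_0=\Rr$.

(ii) Apply (i) to the image under $\Phi$ of the self-adjoint part of
$\A$. Then $\Phi(a)$ is normal whenever $a=a^*$. Let $x=a+ib$ be normal,
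with $a$ and $b$ self-adjoint. By \eqref{eq:parallelogram},
$D(\Phi(x))+D(\Phi(x^*))=0$. Both summands are positive, so $\Phi(x)$ is
normal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
We use the following theorem of Bre\v sar \cite[Theorem~2]{Bresar}. Let
$\Phi$ be a linear bijection between unital centrally closed prime
complex algebras, neither of which satisfies the standard identity $S_4$.
If $[\Phi(x^2),\Phi(x)]=0$ for all $x$, then \eqref{eq:standard} holds
with $\gamma\neq0$, a linear functional $f$, and an algebra isomorphism
or anti-isomorphism $J$. Unital prime $C^*$-algebras are centrally closed
\cite{Mathieu}, and the only ones satisfying $S_4$ are $\C$ and
$M_2(\C)$.

Suppose that $\Phi$ sends normal elements to hyponormal elements. By
Theorem~\ref{thm:surjective}, it preserves normality. For $a=a^*$, the
element $\Phi(a)+\lambda\Phi(a^2)$ is therefore normal for all
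$\lambda\in\C$. This gives $[\Phi(a)^*,\Phi(a^2)]=0$, and Fuglede's
theorem gives $[\Phi(a^2),\Phi(a)]=0$. For self-adjoint $a$ and $b$, the
polynomial
\[
\lambda\longmapsto[\Phi((a+\lambda b)^2),\Phi(a+\lambda b)]
\]
vanishes on the real line, and hence at $\lambda=i$. So Bre\v sar's
theorem applies. If $a=a^*$, then $J(a)$ is normal and has real spectrum,
so it is self-adjoint. Thus $J$ preserves adjoints. The converse is
clear.

If $J$ is a $*$-isomorphism, then \eqref{eq:standard} preserves
$k$-hyponormality. Indeed, \eqref{eq:khyp} says that the matrix
$([T^{*j},T^i])_{i,j=1}^k$ is positive, and this matrix changes by a
scalar congruence when $T$ is replaced by $\gamma T+\lambda I$. If $J$ is
a $*$-anti-isomorphism, then $D(\Phi(x))=-|\gamma|^2J(D(x))$. In that case
no nonnormal hyponormal element has a hyponormal image.
\end{proof}

\end{document}
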